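\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Harm}{\mathrm{Harm}}
\newcommand{\hb}{\mathscr{B}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title[A division theorem for $h^1$]{A division theorem for $h^1$ and the Da Lio--Rivi\`ere--Wettstein equality without the Carleson condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

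\begin{abstract}
We prove that if $f,g$ are holomorphic on the unit disk and $f+\bar g$ lies in the harmonic Hardy space $h^1$, then $f=F+\omega g$ with $F\in H^1$ and $\omega\in H^\infty$, with absolute bounds. It follows that for every radial measure $\mu$ and every $1<p<\infty$, the holomorphic functions in the sum of $h^1$ and the harmonic Bergman space $B^p(\mu)$ form exactly the space $A^p(\mu)+H^1$. This contains the theorem of Han, Qiu and Wang, where $p=2$ and $\mu$ is a Carleson measure. Non-radial measures and the upper half plane are also treated.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a one-dimensional form of the Bourgain--Brezis inequality \cite{BB}, found by Da Lio, Rivi\`ere and Wettstein \cite{DRW} and extended to weights by Han, Qiu and Wang \cite{HQW}. The main theorem of \cite{HQW} deals with a radial measure $\mu$ whose support is not relatively compact in the unit disk $\D$. It states that
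\begin{align}\label{HQW-eq}
(B^2(\D,\mu)+h^1(\D))\cap\Hol(\D)=A^2(\D,\mu)
\end{align}
holds exactly when $\mu$ is a $(1,2)$-Carleson measure (the notation is recalled in \S\ref{sec-main}). The result of \cite{DRW} is the case of the area measure.

Here we compute the left-hand side of \eqref{HQW-eq} for every radial measure, Carleson or not, and for every exponent $1<p<\infty$. We also go beyond radial measures. The main tool is a division theorem, Theorem \ref{thm-division}, in which neither a measure nor an exponent appears.

\subsection{Main results}\label{sec-main}

Write $\Hol(\D)$ and $\Harm(\D)$ for the holomorphic and the complex-valued harmonic functions on $\D$, and put
\[
M_p(r,u):=\Big(\frac1{2\pi}\int_0^{2\pi}|u(re^{i\theta})|^p\,d\theta\Big)^{1/p}.
\]
The space $h^1(\D)$ consists of the harmonic $u$ with $\|u\|_{h^1}:=\sup_{r<1}M_1(r,u)<\infty$, and $H^1(\D)$ is its holomorphic part. For a positive Borel measure $\mu$ on $\D$ and $0<p<\infty$, set
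\[
B^p(\D,\mu):=L^p(\D,\mu)\cap\Harm(\D),\qquad A^p(\D,\mu):=L^p(\D,\mu)\cap\Hol(\D).
\]
We call $\mu$ \emph{radial} if $\mu(dz)=\sigma(dr)d\theta$, and a \emph{$(1,p)$-Carleson measure} if
\begin{align}\label{def-carleson}
\|F\|_{L^p(\mu)}\le C\|F\|_{H^1},\quad\forall F\in H^1(\D).
\end{align}

\begin{theorem}\label{thm-radial}
For every radial measure $\mu$ on $\D$ and every $1<p<\infty$,
\begin{align}\label{main-eq}
(B^p(\D,\mu)+h^1(\D))\cap\Hol(\D)=A^p(\D,\mu)+H^1(\D).
\end{align}
In particular, the left-hand side equals $A^p(\D,\mu)$ if and only if $\mu$ is a $(1,p)$-Carleson measure.

More precisely, let $f=u+h$ with $f\in\Hol(\D)$, $u\in\Harm(\D)$ and $h\in h^1(\D)$. Then $f=u_0+h_0$ with $u_0,h_0\in\Hol(\D)$ and
\begin{align}\label{means}
\|h_0\|_{H^1}\le C_0\|h\|_{h^1},\qquad M_p(r,u_0)\le C_pM_p(r,u)\quad\forall r\in[0,1),\ \forall p\in(1,\infty),
\end{align}
where $C_0$ is absolute and $C_p$ depends only on $p$.
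\end{theorem}

Thus a single decomposition serves all radial measures and all exponents. The Carleson condition is needed only to absorb the summand $H^1(\D)$. It fails, for instance, for $(1-|z|)^\alpha dA$ with $-1<\alpha<p-2$, where $dA$ is the area measure.

In the language of interpolation, \eqref{means} says that $(H^1,A^p(\mu))$ is $K$-closed in $(h^1,B^p(\mu))$, uniformly in $\mu$. Letting $r\to1$ recovers the classical $K$-closedness of $(H^1,H^p)$ in $(L^1,L^p)$ for $1<p<\infty$ \cite{Jones,Pisier,Bourgain}. A $K$-closedness question for a different subcouple of $(L^1,H^{-d/2})$ is raised by Curc\u a \cite{Curca}; we do not address it.

For non-radial measures, \eqref{main-eq} may fail even under the Carleson condition. Take $\mu=(1-x)^{p-1}dx$ on the segment $[0,1)$, which is $(1,p)$-Carleson by \eqref{duren} below, and $f(z)=(1+z)/(1-z)$. Then $\re f\in h^1(\D)$ and $\operatorname{Im}f$ vanishes on the segment, yet $f\notin A^p(\D,\mu)=A^p(\D,\mu)+H^1(\D)$. The obstruction disappears for \emph{all} measures once $B^p$ is replaced by its subspace $A^p+\overline{A^p}$.

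\begin{theorem}\label{thm-general}
For every positive Borel measure $\mu$ on $\D$ and every $0<p<\infty$,
\begin{align}\label{general-eq}
\big(A^p(\D,\mu)+\overline{A^p(\D,\mu)}+h^1(\D)\big)\cap\Hol(\D)=A^p(\D,\mu)+H^1(\D).
\end{align}
Moreover, the following assertions are equivalent:
\begin{itemize}
\item[(1)] $\mu$ is a $(1,p)$-Carleson measure;
\item[(2)] the left-hand side of \eqref{general-eq} equals $A^p(\D,\mu)$;
\item[(3)] there is $C>0$ such that
\[
\|f\|_{L^p(\mu)}\le C\big(\|g\|_{L^p(\mu)}+\|f+\bar g\|_{h^1}\big),\quad\forall f,g\in\Hol(\D).
\]
\end{itemize}
\end{theorem}

For a set $E\subset\D$, let $\langle\,\cdot\,\rangle_E$ denote the area mean over $E$. Given a weight $W$ and $1<q<\infty$, put
\[
[W]_{q,E}:=\langle W\rangle_E\,\big\langle W^{-1/(q-1)}\big\rangle_E^{\,q-1}.
\]
The weight belongs to the B\'ekoll\'e--Bonami class $B_q$ if $[W]_{q,E}$ is bounded as $E$ runs over the Carleson boxes.

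\begin{corollary}\label{cor-BB}
If $1<p<\infty$ and $\mu=W\,dA$ with $W\in B_p$, then \eqref{main-eq} holds.
\end{corollary}

In \cite{HQW}, the equality \eqref{HQW-eq} is obtained for $B_2$-weights with $\sup_{\zeta\in\T}\int_\D|\zeta-z|^{-2}\mu(dz)<\infty$, a condition that excludes the area measure. Corollary \ref{cor-BB} replaces it by the necessary and sufficient Carleson condition.

For that criterion alone, a purely local hypothesis is enough. We call $W$ a \emph{local Muckenhoupt weight} if, for some $1<q<\infty$, the quantity $[W]_{q,E}$ is bounded as $E$ runs over the pseudohyperbolic disks of radius $1/2$ (see Luecking \cite{Luecking}). This class contains all the classes $B_q$. It also contains every positive weight whose logarithm has bounded oscillation on these disks.

\begin{theorem}\label{thm-local}
Let $1<p<\infty$ and $\mu=W\,dA$, where $W$ is a local Muckenhoupt weight. Then
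\[
(B^p(\D,\mu)+h^1(\D))\cap\Hol(\D)=A^p(\D,\mu)
\]
if and only if $\mu$ is a $(1,p)$-Carleson measure.
\end{theorem}

We do not obtain a description of all the measures for which \eqref{main-eq} holds.

Several earlier results are close to the Carleson case of these theorems. For the model weight $(1-|z|)^{p-2}$, the dual problem is related to the Peller--Khrushchev theorem \cite{PK} that best approximation by $H^\infty$ preserves the Besov classes $B_s^{1/s}$, and we claim no novelty for this weight. Real-variable estimates with an $L^1$ remainder at the critical scaling include Stolyarov's $\Phi$-inequalities \cite{Stol2}, their spatially dependent versions by Long and Zou \cite{LZ}, and Ars\'enio's inequalities in Besov and Triebel--Lizorkin spaces \cite{Arsenio}. In those estimates the remainder is absorbed in a critical norm, whereas \eqref{main-eq} and \eqref{general-eq} hold with no relation between $\mu$ and $p$.

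We turn to the upper half plane $\hh$. Write $u_y(x):=u(x+iy)$, and define $h^1(\hh)$ and $H^1(\hh)$ by the norm $\sup_{y>0}\|u_y\|_{L^1(\R)}$. Carleson measures are defined as in \eqref{def-carleson}. A Radon measure $\mu(dz)=dx\,\Pi(dy)$ is \emph{boundary-touching} if $\Pi((0,\varepsilon])>0$ for all $\varepsilon>0$. The Zen-type space $\hb^p(\hh,\mu)$, considered in \cite{HQW} for $p=2$, consists of the harmonic $u$ with
\[
\|u\|_{\hb^p}^p:=\sup_{L>0}\int_0^\infty\|u_{y+L}\|_{L^p(\R)}^p\,\Pi(dy)<\infty.
\]

\begin{theorem}\label{thm-upper}
Let $\mu(dz)=dx\,\Pi(dy)$ be boundary-touching and $1<p<\infty$. Then
\[
(\hb^p(\hh,\mu)+h^1(\hh))\cap\Hol(\hh)=\big(\hb^p(\hh,\mu)\cap\Hol(\hh)\big)+H^1(\hh).
\]
In particular, the left-hand side equals $\hb^p(\hh,\mu)\cap\Hol(\hh)$ if and only if $\mu$ is a $(1,p)$-Carleson measure.
\end{theorem}

In \cite{HQW} the half plane requires a separate argument. Here it follows from the disk, because the division theorem can be transferred conformally.

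\subsection{Sketch of the proof}

The proofs in \cite{DRW,HQW} rest on Plancherel's identity. We replace it by a pointwise statement.

\begin{theorem}\label{thm-division}
There is an absolute constant $C_0$ with the following property. If $f,g\in\Hol(\D)$ and $f+\bar g\in h^1(\D)$, then there exist $F\in H^1(\D)$ and $\omega\in H^\infty(\D)$ such that
\begin{align}\label{division}
f=F+\omega g,\qquad\|F\|_{H^1}\le C_0\|f+\bar g\|_{h^1},\qquad\|\omega\|_\infty\le C_0.
\end{align}
\end{theorem}

On the circle, the inequality $|f|\le|g|+|f+\bar g|$ is trivial. The difficulty is that $g$ may be much smaller in the disk than its boundary modulus suggests, because of its inner factor. We study the product $\Phi=fg$, which satisfies
\[
2\re\sqrt{\Phi}\le|f+\bar g|.
\]
By Jensen's formula, this bounds the Blaschke sums of the functions $\Phi+t^2$, integrated over $t>0$. From these sums we build a function $G\in H^1(\D)$ such that $\log(|\Phi|+|G|^2)$ stays within an absolute constant of a harmonic function. Carleson's corona theorem then yields \eqref{division}.

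Some of the ingredients have earlier sources. Plurisubharmonic functions of the product $fg$ were used by Hollenbeck and Verbitsky \cite{HV} to compute the norm of the Riesz projection. The expression of an $L^1$ norm through counting functions appears in Ess\'en, Shea and Stanton \cite{ESS}. Harmonic majorants for Blaschke sums are familiar from Nevanlinna interpolation \cite{HMNT}, and majorants with logarithm in BMO from interpolation of Hardy spaces \cite{Kislyakov}.

Theorem \ref{thm-local} is proved independently, from a Green identity that measures how far a positive harmonic function is from a Poisson kernel. The idea of controlling the distance to point masses by such an identity is taken from Stolyarov \cite{Stol1,Stol2}.

\section{Preliminaries on Carleson measures and Hardy spaces}

By Duren's theorem \cite{Duren}, for $p\ge1$ a measure $\mu$ on $\D$ is $(1,p)$-Carleson if and only if
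\begin{align}\label{duren}
\sup_{I}\frac{\mu(S_I)}{|I|^p}<\infty,
\end{align}
where $S_I$ is the Carleson box over the arc $I\subset\T$. We mostly use the following reformulation of \eqref{def-carleson}.

\begin{lemma}\label{lem-closed-graph}
Let $0<p<\infty$. A measure $\mu$ on $\D$ or on $\hh$ is $(1,p)$-Carleson if and only if every function of $H^1$ belongs to $L^p(\mu)$.
\end{lemma}

\begin{proof}
Convergence in $H^1$ implies pointwise convergence. Hence an inclusion $H^1\subset L^p(\mu)$ has closed graph, and so it is bounded.
\end{proof}

Let $m$ be the normalized Lebesgue measure on $\T$, and let $P[\,\cdot\,]$ denote the Poisson integral. Every $h\in h^1$ is the Poisson integral of a complex measure of total variation $\|h\|_{h^1}$, both on $\D$ and on $\hh$. We shall use the following classical facts, all of which can be found in \cite{Garnett}.
\begin{itemize}
\item[(F1)] If $\phi\in H^1(\D)$, then $\log|\phi|\le P[\log|\phi|]$ on $\D$. Consequently, if $\Omega$ is outer and $|\phi|\le|\Omega|$ a.e.\ on $\T$, then $|\phi|\le|\Omega|$ on $\D$.
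\item[(F2)] (M.~Riesz) For $1<p<\infty$, the Riesz projection is bounded on $L^p(\T)$ and on $L^p(\R)$.
\item[(F3)] (Corona theorem \cite{Carleson}) Let $\phi_1,\phi_2\in H^\infty(\D)$ have norm at most $1$ and satisfy $|\phi_1|+|\phi_2|\ge\delta>0$ on $\D$. Then $\alpha_1\phi_1+\alpha_2\phi_2=1$ for some $\alpha_1,\alpha_2\in H^\infty(\D)$ whose norms are bounded in terms of $\delta$ alone.
\item[(F4)] (Hardy--Littlewood; see also \cite{FS}) If $u$ is harmonic on a Euclidean disk $\Delta$ with center $z$ and $s>0$, then $|u(z)|^s\le C_s\langle|u|^s\rangle_\Delta$.
\end{itemize}

\section{The disk case}

\subsection{The derivation of Theorems \ref{thm-radial} and \ref{thm-general} from Theorem \ref{thm-division}}

Suppose that $f=a+\bar b+h$ with $f,a,b\in\Hol(\D)$ and $h\in h^1(\D)$. Then $(f-a)+\overline{(-b)}=h$, so Theorem \ref{thm-division} gives
\begin{align}\label{split}
f=(a-\omega b)+F,\qquad\|F\|_{H^1}\le C_0\|h\|_{h^1},\quad\|\omega\|_\infty\le C_0.
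\end{align}

\begin{proof}[Proof of Theorem \ref{thm-radial}]
Write $u=a+\bar b$ with $a,b\in\Hol(\D)$ and $b(0)=0$. By (F2) on the circle of radius $r$,
\[
M_p(r,a)+M_p(r,b)\le C_p'M_p(r,u),\quad 0\le r<1.
\]
Hence $u_0:=a-\omega b$ and $h_0:=F$ from \eqref{split} satisfy \eqref{means}. Integrating the $p$-th power of the second inequality in \eqref{means} against $\sigma(dr)$ gives $\|u_0\|_{L^p(\mu)}\le C_p\|u\|_{L^p(\mu)}$. This proves one inclusion in \eqref{main-eq}, and the other is obvious. The Carleson criterion now follows from Lemma \ref{lem-closed-graph}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
If $a,b\in A^p(\D,\mu)$, then $a-\omega b\in A^p(\D,\mu)$, so \eqref{split} proves \eqref{general-eq}. Lemma \ref{lem-closed-graph} then gives $(1)\Leftrightarrow(2)$. The pointwise bound $|f|\le|F|+C_0|g|$ from \eqref{division} gives $(1)\Rightarrow(3)$. Taking $g=0$ gives $(3)\Rightarrow(1)$.
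\end{proof}

\begin{remark*}
The same argument shows that $(X+\overline X+h^1(\D))\cap\Hol(\D)=X+H^1(\D)$ for every linear space $X\subset\Hol(\D)$ that is stable under multiplication by $H^\infty(\D)$. Conversely, the case $X=gH^\infty(\D)$ gives back the decomposition in \eqref{division}.
\end{remark*}

\begin{proof}[Proof of Corollary \ref{cor-BB}]
For $W\in B_p$, the Bergman projection is bounded on $L^p(\mu)$ by \cite{BeBo}, and $L^p(\mu)\subset L^1(dA)$ by H\"older's inequality. Let $u=a+\bar b\in B^p(\D,\mu)$ with $a,b$ holomorphic and $b(0)=0$. Expanding the Bergman kernel and integrating in polar coordinates, we see that the projection of $u$ is $a$. Thus $B^p(\D,\mu)=A^p(\D,\mu)+\overline{A^p(\D,\mu)}$, and \eqref{general-eq} becomes \eqref{main-eq}.
\end{proof}

\subsection{The proof of Theorem \ref{thm-division}}

The main step is the construction of the following majorant.

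\begin{proposition}\label{prop-majorant}
Let $f,g$ be holomorphic in a neighborhood of $\overline\D$. Put $h=f+\bar g$ and $\Phi=fg$, and assume that $h\not\equiv0$. Then there is a zero-free $G\in H^1(\D)$ such that
\begin{align}\label{G-size}
\|G\|_{H^1}\le2(1+\pi)\|h\|_{h^1},\qquad|G|\ge|h|\ \text{ a.e.\ on }\T,
\end{align}
and
\begin{align}\label{G-corona}
P\big[\log(|\Phi|+|G|^2)\big](z)\le\log\big(|\Phi(z)|+|G(z)|^2\big)+27,\quad\forall z\in\D.
\end{align}
\end{proposition}

We first show how the proposition implies the theorem.

\begin{proof}[Proof of Theorem \ref{thm-division}]
It suffices to treat $f,g$ holomorphic in a neighborhood of $\overline\D$. Indeed, the dilations $f(rz)$, $g(rz)$ then yield functions $F_r,\omega_r$ obeying the bounds in \eqref{division} uniformly in $r$. By Montel's theorem they converge locally uniformly along a sequence $r\to1$, and the limits satisfy \eqref{division}. If $h=f+\bar g\equiv0$, then $f$ and $g$ are constants of equal modulus and the assertion is clear. So we assume that $h\not\equiv0$.

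Take $G$ from Proposition \ref{prop-majorant}, and let $\Omega$ be the outer function with
\[
|\Omega|^2=|\Phi|+|G|^2\quad\text{a.e.\ on }\T.
\]
The logarithm of the right-hand side is integrable, since $\Phi$ is bounded and $G\in H^1(\D)\setminus\{0\}$. From $|f|\le|g|+|h|$ we get $|f|^2\le|\Phi|+\frac12|f|^2+\frac12|h|^2$. Hence, by \eqref{G-size}, $|f|^2\le2|\Phi|+|h|^2\le2|\Omega|^2$ a.e.\ on $\T$. By (F1),
\begin{align}\label{Omega-big}
|\Phi|\le|\Omega|^2,\qquad|G|\le|\Omega|,\qquad|f|\le\sqrt2\,|\Omega|\qquad\text{on }\D.
\end{align}
On the other hand, \eqref{G-corona} says that $|\Phi|+|G|^2\ge e^{-27}|\Omega|^2$ on $\D$. So (F3) applies to $\Phi/\Omega^2$ and $G^2/\Omega^2$. It gives $\alpha_1,\alpha_2\in H^\infty(\D)$, bounded by an absolute constant $C$, such that
\[
\alpha_1\frac{fg}{\Omega^2}+\alpha_2\frac{G^2}{\Omega^2}=1.
\]
Multiplying by $f$, we obtain $f=\omega g+F$ with
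\[
\omega:=\frac{\alpha_1f^2}{\Omega^2},\qquad F:=\frac{\alpha_2fG^2}{\Omega^2}.
\]
By \eqref{Omega-big}, $|\omega|\le2C$ and $|F|\le\sqrt2\,C|G|$ on $\D$. Together with \eqref{G-size}, this gives \eqref{division}.
\end{proof}

It remains to prove Proposition \ref{prop-majorant}, whose notation we keep. For $t>0$, let $Z_t$ be the finite list of zeros of $\Phi+t^2$ in $\D$, repeated according to multiplicity, and let $\Theta_t$ be the corresponding Blaschke product. If $\Phi$ is constant, we discard the value of $t$, if any, for which $\Phi+t^2\equiv0$. The zeros move continuously with $t$, so the quantities integrated below are measurable in $t$. The Poisson--Jensen formula reads
\begin{align}\label{PJ}
P\big[\log|\Phi+t^2|\big](z)=\log|\Phi(z)+t^2|+\log\frac1{|\Theta_t(z)|},\quad z\in\D\setminus Z_t.
\end{align}

\begin{lemma}\label{lem-count}
We have
\[
\int_0^\infty\log\frac1{|\Theta_t(0)|}\,dt\le\frac\pi2\|h\|_{h^1}.
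\]
\end{lemma}

\begin{proof}
For $\xi\in\C$, let $\sqrt\xi$ be a square root with non-negative real part. Then
\begin{align}\label{sqrt-id}
\int_0^\infty\log\Big|1+\frac{\xi}{t^2}\Big|\,dt=\pi\re\sqrt\xi.
\end{align}
For $\xi>0$ this is an elementary integral, and it extends to $\C\setminus(-\infty,0]$ by analytic continuation of $\int_0^\infty\log(1+\xi/t^2)\,dt$. The bounds
\[
\big|1-|\xi|t^{-2}\big|\le|1+\xi t^{-2}|\le1+|\xi|t^{-2}
\]
give \eqref{sqrt-id} for $\xi<0$ by dominated convergence. They also show that the integral of the absolute value of the integrand is at most $C|\xi|^{1/2}$.

Take $z=0$ in \eqref{PJ}, subtract $\log t^2$ from both sides, and integrate in $t$. By Fubini's theorem and \eqref{sqrt-id},
\[
\int_0^\infty\log\frac1{|\Theta_t(0)|}\,dt=\pi\int_\T\re\sqrt\Phi\,dm-\pi\re\sqrt{\Phi(0)}\le\pi\int_\T\re\sqrt\Phi\,dm.
\]
Finally,
\[
|h|^2=|f|^2+|g|^2+2\re\Phi\ge2(|\Phi|+\re\Phi)=4\big(\re\sqrt\Phi\big)^2,
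\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{lem-average}
Let $T>0$, and let $E\subset[T,2T]$ be measurable with $|E|\ge T/2$. Then
\[
\log(|\xi|+T^2)\le\frac1{|E|}\int_E\log|\xi+t^2|\,dt+4+\log4,\quad\forall\xi\in\C.
\]
\end{lemma}

\begin{proof}
By scaling we may take $T=1$. Put $s=|\xi|^{1/2}$. For $t\in[1,2]$,
\[
\frac{|\xi+t^2|}{|\xi|+1}\ge\frac{|s-t|(s+t)}{(s+1)^2}\ge\frac{|s-t|}{s+1}\ge\frac{|s-t|}{|s-t|+3}\ge\frac14\min(1,|s-t|).
\]
Take logarithms and average over $E$, using $\int_\R\log^+(1/|s-t|)\,dt=2$ and $|E|\ge1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-majorant}]
For $t>0$, $k\in\Z$ and $z\in\D$, define
\[
N_t(z):=\sum_{a\in Z_t}(1-|a|^2)\frac{1+\bar az}{1-\bar az},\qquad\mathcal N_k(z):=2^{-k}\int_{2^k}^{2^{k+1}}N_t(z)\,dt.
\]
Since $1-x^2\le2\log(1/x)$ on $[0,1]$, Lemma \ref{lem-count} gives
\begin{align}\label{N-sum}
\sum_{k\in\Z}2^k\mathcal N_k(0)=\int_0^\infty\sum_{a\in Z_t}(1-|a|^2)\,dt\le\pi\|h\|_{h^1}.
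\end{align}
As $|N_t(z)|\le\frac{1+|z|}{1-|z|}N_t(0)$, each $\mathcal N_k$ is holomorphic on $\D$. Moreover,
\begin{align}\label{N-major}
\re N_t(z)\ge\sum_{a\in Z_t}\frac{(1-|a|^2)(1-|z|^2)}{|1-\bar az|^2}=\sum_{a\in Z_t}\Big(1-\Big|\frac{z-a}{1-\bar az}\Big|^2\Big)\ge1-|\Theta_t(z)|^2.
\end{align}
In particular $\re\mathcal N_k\ge0$. The harmonic functions
\[
\beta_k:=1-\re\frac1{1+\mathcal N_k}
\]
therefore satisfy
\begin{align}\label{beta}
0\le\frac{\re\mathcal N_k}{1+\re\mathcal N_k}\le\beta_k\le1,\qquad\beta_k(0)\le\mathcal N_k(0).
\end{align}
Being bounded, they are the Poisson integrals of their boundary values. Now set
\[
v:=\Big(|h|+\sum_{k\in\Z}2^k\beta_k\Big)^{1/2}\ \text{ on }\T,\qquad K(z):=\int_\T\frac{\zeta+z}{\zeta-z}\,v(\zeta)\,dm(\zeta),\qquad G:=K^2.
\]
By \eqref{N-sum} and \eqref{beta}, $\|v\|_{L^2}^2\le(1+\pi)\|h\|_{h^1}$. By Parseval's identity, $\|G\|_{H^1}=\|K\|_{H^2}^2\le2\|v\|_{L^2}^2$. Also $\re K=P[v]>0$, so $G$ has no zeros and $|G|\ge v^2\ge|h|$ a.e.\ on $\T$. This proves \eqref{G-size}. Since $v\ge(2^k\beta_k)^{1/2}\ge2^{k/2}\beta_k$ on $\T$, we also have
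\begin{align}\label{G-beta}
|G(z)|^{1/2}\ge P[v](z)\ge2^{k/2}\beta_k(z),\quad\forall z\in\D,\ \forall k\in\Z.
\end{align}

To prove \eqref{G-corona}, fix $z\in\D$ and choose $T=2^k$ with
\begin{align}\label{def-T}
25|G(z)|\le T<50|G(z)|.
\end{align}

\medskip\noindent\textbf{Claim A.} $P[\log(|\Phi|+T^2)](z)\le\log(|\Phi(z)|+T^2)+4+\log(16\sqrt2)$.

By \eqref{G-beta} and \eqref{def-T}, $\beta_k(z)\le1/5$. Hence $\re\mathcal N_k(z)\le1/4$ by \eqref{beta}, and \eqref{N-major} gives
\[
\frac1T\int_T^{2T}\big(1-|\Theta_t(z)|^2\big)\,dt\le\frac14.
\]
So the set $E:=\{t\in[T,2T]:|\Theta_t(z)|^2\ge1/2\}$ has measure at least $T/2$. For $t\in E$, formula \eqref{PJ} gives
\[
P\big[\log|\Phi+t^2|\big](z)\le\log|\Phi(z)+t^2|+\log\sqrt2\le\log(|\Phi(z)|+T^2)+\log(4\sqrt2).
\]
We average this over $E$ and exchange the two integrals, which is allowed because the integrand is bounded above. Lemma \ref{lem-average}, applied to $\xi=\Phi(\zeta)$ for each $\zeta\in\T$, then proves Claim A.

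\medskip\noindent\textbf{Claim B.} $P[\log^+(|G|^2/T^2)](z)\le8\sqrt2$.

Since $\re K>0$, the principal root $\sqrt K$ belongs to $H^4$ and $|\arg\sqrt K|\le\pi/4$. Therefore
\[
\log^+\frac{|G|^2}{T^2}\le8\Big(\frac{|G|}{T}\Big)^{1/4}=\frac{8\,|\sqrt K|}{T^{1/4}}\le\frac{8\sqrt2}{T^{1/4}}\re\sqrt K\quad\text{a.e.\ on }\T.
\]
Claim B follows because $P[\re\sqrt K](z)=\re\sqrt{K(z)}\le|G(z)|^{1/4}\le T^{1/4}$.

\medskip
On $\T$ we have $\log(|\Phi|+|G|^2)\le\log(|\Phi|+T^2)+\log^+(|G|^2/T^2)$. By \eqref{def-T}, we also have $|\Phi(z)|+T^2\le2500\,(|\Phi(z)|+|G(z)|^2)$. The two claims now give \eqref{G-corona}, since
\[
4+\log(16\sqrt2)+8\sqrt2+\log2500<27.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-local}}

Put $\varphi_z(\zeta)=(z-\zeta)/(1-\bar z\zeta)$ and
\[
D(z,r):=\{\zeta\in\D:|\varphi_z(\zeta)|<r\},\qquad D(z):=D(z,1/2).
\]
Recall that $|\varphi_z(\zeta)|$ is a M\"obius invariant metric, and that $D(z,r)$ contains the Euclidean disk with center $z$ and radius $r(1-|z|)$. The area of $D(z)$ is comparable to $(1-|z|)^2$. For $\zeta\in D(z)$, the numbers $1-|z|$, $1-|\zeta|$ and $|1-\bar z\zeta|$ are comparable.

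For a positive harmonic function $U$ on $\D$, define
\[
\delta_U(z):=U(z)-(1-|z|^2)|\partial U(z)|,\qquad\partial=\frac{\partial}{\partial z}.
\]
Then $\delta_{U\circ\varphi_z}(0)=\delta_U(z)$. If $U=P[\lambda]$, then $\delta_U(0)=\lambda(\T)-|\int\zeta\,d\lambda(\zeta)|$. It follows that $0\le\delta_U\le U$ on $\D$.

\begin{lemma}\label{lem-green}
For $1<p<\infty$ and every positive harmonic function $U$,
\[
\int_\D\delta_U(z)^p(1-|z|^2)^{p-2}\,dA(z)\le\frac{\pi p\,4^{p-1}}{p-1}\,U(0)^p.
\]
\end{lemma}

\begin{proof}
By dilation and Fatou's lemma, we may assume that $U$ is positive and harmonic near $\overline\D$. With $\rho=1-|z|^2$, we have
\[
\partial\bar\partial(U^p)=p(p-1)U^{p-2}|\partial U|^2,\qquad\partial\bar\partial(\rho^p)=p(p-1)\rho^{p-2}-p^2\rho^{p-1}.
\]
Since $p>1$, both $\rho^p$ and its gradient vanish on $\T$. Green's formula thus gives
\[
\int_\D\rho^{p-2}U^{p-2}\big(U^2-\rho^2|\partial U|^2\big)\,dA=\frac p{p-1}\int_\D\rho^{p-1}U^p\,dA.
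\]
On the left, use $\delta_U^p\le U^{p-1}\delta_U\le U^{p-2}(U^2-\rho^2|\partial U|^2)$. On the right, use Harnack's inequality $\rho U\le4U(0)$ and $\int_\D U\,dA=\pi U(0)$.
\end{proof}

\begin{lemma}\label{lem-pointwise}
Let $u,h$ be harmonic with $u+h$ holomorphic, and suppose that $|h|\le U$ for a positive harmonic function $U$. Then
\[
|h(z)|\le80\sup_{D(z,1/8)}|u|+2\delta_U(z),\quad\forall z\in\D.
\]
\end{lemma}

\begin{proof}
After composing with $\varphi_z$, we may assume that $z=0$. Write $h=P[\nu]$ and $U=P[\lambda]$, so that $|\nu|\le\lambda$. For $n\ge1$, the coefficient of $\bar z^n$ in $h$ is $c_n=\int\zeta^n\,d\nu$, and its coefficient in $u$ is $-c_n$. Hence $|c_n|\le8^n\sup_{D(0,1/8)}|u|$.

Choose $\eta\in\T$ with $\eta\int\zeta\,d\lambda\ge0$, and integrate the identity $1=2\eta\zeta-\eta^2\zeta^2+(1-\eta\zeta)^2$ against $\nu$. This gives
\[
|h(0)|\le2|c_1|+|c_2|+\int_\T|1-\eta\zeta|^2\,d\lambda(\zeta)=2|c_1|+|c_2|+2\delta_U(0).\qedhere
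\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-local}]
The equality forces $H^1(\D)\subset A^p(\D,\mu)$, so the Carleson condition is necessary by Lemma \ref{lem-closed-graph}.

Conversely, let $\mu$ be $(1,p)$-Carleson. Let $f=u+h$ be holomorphic, with $u\in B^p(\D,\mu)$ and $0\ne h=P[\nu]\in h^1(\D)$. It is enough to prove that
\begin{align}\label{local-goal}
\|h\|_{L^p(\mu)}\le C\big(\|u\|_{L^p(\mu)}+\|h\|_{h^1}\big).
\end{align}
Put $U=P[|\nu|]$, so that $U(0)=\|h\|_{h^1}$. We average Lemma \ref{lem-pointwise} over the Euclidean disk with center $z$ and radius $(1-|z|)/8$. By the mean value property of $h$,
\begin{align}\label{two-terms}
|h(z)|\le80\,u^*(z)+C\langle\delta_U\rangle_{D(z)},\qquad u^*(z):=\sup_{D(z,1/4)}|u|.
\end{align}

Consider the first term, and let $q$ be as in the definition of a local Muckenhoupt weight. By (F4) with $s=p/q$ and H\"older's inequality,
\[
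u^*(z)^p\le C\big\langle|u|^{p/q}\big\rangle_{D(z)}^q\le C\big\langle|u|^pW\big\rangle_{D(z)}\big\langle W^{-1/(q-1)}\big\rangle_{D(z)}^{q-1}\le\frac C{\mu(D(z))}\int_{D(z)}|u|^p\,d\mu.
\]
Each $D(\zeta)$ is covered by $N$ disks $D(z_j,1/4)$, where $N$ is absolute, and $D(z)\supset D(z_j,1/4)$ whenever $z\in D(z_j,1/4)$. Hence $\int_{D(\zeta)}\mu(D(z))^{-1}\mu(dz)\le N$. Fubini's theorem now gives $\|u^*\|_{L^p(\mu)}\le C\|u\|_{L^p(\mu)}$.

For the second term, test \eqref{def-carleson} on $(1-|\zeta|^2)/(1-\bar\zeta z)^2$ to get $\mu(D(\zeta))\le C(1-|\zeta|^2)^p$. By Jensen's inequality, Fubini's theorem and Lemma \ref{lem-green},
\[
\int_\D\langle\delta_U\rangle_{D(z)}^p\,\mu(dz)\le C\int_\D\delta_U(\zeta)^p\,\frac{\mu(D(\zeta))}{(1-|\zeta|^2)^2}\,dA(\zeta)\le C\|h\|_{h^1}^p.
\]
Inserting the two estimates in \eqref{two-terms} proves \eqref{local-goal}.
\end{proof}

\section{The upper half plane case}

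For a finite complex measure $\nu$ on $\R$, set
\[
\mathcal C\nu(z):=\frac1{2\pi i}\int_\R\frac{\nu(dt)}{t-z},\quad z\in\hh.
\]
The Poisson integral of $\nu$ equals $\mathcal C\nu+\overline{\mathcal C\bar\nu}$. The half plane form of Theorem \ref{thm-division} is the following.

\begin{proposition}\label{prop-upper}
There exist $F\in H^1(\hh)$ and $\omega\in H^\infty(\hh)$ such that
\[
\mathcal C\nu=F+\omega\,\mathcal C\bar\nu,\qquad\|F\|_{H^1(\hh)}\le2C_0\|\nu\|,\qquad\|\omega\|_\infty\le C_0.
\]
\end{proposition}

\subsection{The derivation of Theorem \ref{thm-upper} from Proposition \ref{prop-upper}}

Let $f=u+h$ be holomorphic, with $u\in\hb^p(\hh,\mu)$ and $h$ the Poisson integral of $\nu$. We write $\|\cdot\|_p$ for the norm of $L^p(\R)$.

\medskip\noindent\textbf{Claim C.} For every $\varepsilon>0$, we have $\sup_{y_0>2\varepsilon}\|u_{y_0}\|_p<\infty$.

For $0<y\le\varepsilon$, the interval $[y_0-\varepsilon,y_0+\varepsilon]$ lies in $y+[y_0-2\varepsilon,y_0+\varepsilon]$. Therefore
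\[
\Pi((0,\varepsilon])\int_{y_0-\varepsilon}^{y_0+\varepsilon}\|u_s\|_p^p\,ds\le\int_{y_0-2\varepsilon}^{y_0+\varepsilon}\int_0^\infty\|u_{y+L}\|_p^p\,\Pi(dy)\,dL\le3\varepsilon\|u\|_{\hb^p}^p.
\]
The subharmonicity of $|u|^p$ gives $\|u_{y_0}\|_p^p\le\frac2{\pi\varepsilon}\int_{y_0-\varepsilon}^{y_0+\varepsilon}\|u_s\|_p^p\,ds$. Since $\Pi((0,\varepsilon])>0$, Claim C follows.

\medskip
Put $a=f-\mathcal C\nu$ and $b=\mathcal C\bar\nu$. These functions are holomorphic, and $u=a-\bar b$. By Minkowski's inequality, $\|b_y\|_p$ is bounded for $y>\varepsilon$, for every $\varepsilon>0$. By Claim C, the same is true of $\|a_y\|_p$. So for each $y>0$, both $a_y$ and $b_y$ are boundary values of functions in $H^p(\hh)$, and $a_y$ is the Riesz projection of $u_y$. By (F2),
\[
\|a_y\|_p+\|b_y\|_p\le C_p\|u_y\|_p,\quad\forall y>0.
\]
Proposition \ref{prop-upper} now gives
\[
f=(a+\omega b)+F,\qquad\|a+\omega b\|_{\hb^p}\le C_p'\|u\|_{\hb^p},\qquad\|F\|_{H^1(\hh)}\le2C_0\|h\|_{h^1(\hh)}.
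\]
This proves the non-trivial inclusion in Theorem \ref{thm-upper}.

Finally, for any $F\in H^1(\hh)$ the function $y\mapsto\|F_y\|_p$ is continuous and non-increasing. Hence $\|F\|_{\hb^p}=\|F\|_{L^p(\mu)}$ by monotone convergence, and the Carleson criterion follows from Lemma \ref{lem-closed-graph}. \qed

\subsection{The proof of Proposition \ref{prop-upper}}

Let $\kappa(\xi)=i(1+\xi)/(1-\xi)$ be the Cayley map of $\D$ onto $\hh$. For $\phi\in\Hol(\hh)$, put
\[
(\mathcal T\phi)(\xi):=2\pi i\,\xi\,\kappa'(\xi)\,\phi(\kappa(\xi)).
\]
By the standard correspondence between the Hardy spaces of $\D$ and $\hh$ \cite[Chapter II]{Garnett}, $\mathcal T$ maps $H^1(\hh)$ isometrically onto the functions of $H^1(\D)$ that vanish at $0$. A direct computation shows that
\[
\frac{\xi\,\kappa'(\xi)}{\kappa(\zeta)-\kappa(\xi)}=\frac1{1-\bar\zeta\xi}-\frac1{1-\xi},\qquad\zeta\in\T\setminus\{1\},\ \xi\in\D.
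\]
Let $\lambda$ be the image of $\nu$ under $\kappa^{-1}$, minus a point mass $\nu(\R)$ at $1$. Then $\lambda(\T)=0$ and $\|\lambda\|\le2\|\nu\|$. The last identity gives
\[
f(\xi):=(\mathcal T\mathcal C\nu)(\xi)=\int_\T\frac{\lambda(d\zeta)}{1-\bar\zeta\xi},\qquad g(\xi):=(\mathcal T\mathcal C\bar\nu)(\xi)=\int_\T\frac{\bar\lambda(d\zeta)}{1-\bar\zeta\xi}.
\]
Thus $f+\bar g=P[\lambda]+\lambda(\T)=P[\lambda]$. By Theorem \ref{thm-division}, $f=F_1+\omega_1g$ with $\|F_1\|_{H^1}\le2C_0\|\nu\|$ and $\|\omega_1\|_\infty\le C_0$. Since $f(0)=g(0)=0$, we have $F_1(0)=0$. The functions $F=\mathcal T^{-1}F_1$ and $\omega=\omega_1\circ\kappa^{-1}$ have the required properties. \qed

\end{document}
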